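\documentclass[11pt]{article}

\usepackage{xspace,amsmath,amssymb,fullpage,amsthm}
\usepackage{algorithmicx,algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\VC}{\textsf{Vertex Cover}\xspace}
\newcommand{\CVD}{\textsf{Cluster Vertex Deletion}\xspace}
\newcommand{\Test}{\mathbf{test}}
\newcommand{\Add}{\mathbf{add}}
\newcommand{\Rem}{\mathbf{remove}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Simple Dynamic Graph Algorithm for Cluster Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic graph stores a graph under edge insertions and deletions and answers queries
about it. Iwata and Oka designed dynamic graphs for \VC and \CVD parameterized by the
solution size $k$. Their structure for \CVD handles an update in $O(k^8+k^2\log n)$ time,
and answers a query by running an arbitrary static algorithm on a kernel of size $O(k^5)$.

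We give a short proof of this theorem, which also lowers the worst-case update time to
$O(k)$ and the kernel size to $O(k^4)$. We keep every cluster in a linked list, and for
every vertex of an approximate solution we record the places in the lists where its
adjacency changes. Two such places suffice to expose an induced path on three vertices.
Both updates and queries are then greedy procedures built on this one test.
\end{abstract}

\section{Introduction}
\subsection{Background}
\subsubsection{Parameterized Algorithms}
\VC asks for a smallest vertex set whose removal leaves no edges, and \CVD for one whose
removal leaves a disjoint union of cliques. Both are NP-hard. Both also have polynomial
\emph{kernels}: an instance with optimum $k$ reduces in polynomial time to an instance of
size $\mathrm{poly}(k)$~\cite{BG,HKMN}. The exponential part of the work can thus be
confined to a small graph.

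\subsubsection{Dynamic Graphs}
Iwata and Oka~\cite{IO} showed that such kernels can be extracted from a changing graph
without reading the whole graph. Their main result, Theorem~2 of the full version of their
paper, is the dynamic graph for \CVD. Their Theorem~1 is the easier counterpart for \VC.

Alman, Mnich and Vassilevska Williams~\cite{AMV} later obtained $O(k)$ worst-case or
$O(1)$ amortized update time for \VC with a prescribed bound $k$. They also gave a dynamic
kernel for \textsf{$d$-Hitting Set}. Although \CVD is a hitting set problem, that kernel
does not apply directly, since one edge update may create $n-2$ new sets to hit. Majewski,
Pilipczuk and Zych-Pawlewicz~\cite{MPZ} solved \textsf{Split Completion} dynamically with
a randomized procedure that locates forbidden subgraphs. For the theorem on \CVD, we know
of no proof other than the original one.

\subsection{Our Contribution}
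We reprove the two theorems with the bounds in Table~\ref{tab:complexity}. The algorithms
are deterministic, the bounds hold in the worst case, and $k$ need not be known in advance.
The results of~\cite{IO} that have exponential update time are not treated here.

\begin{table}[tb]
\centering
\begin{tabular}{|c||c|c||c|c||c|}
\hline
 & \multicolumn{2}{c||}{Iwata and Oka~\cite{IO}} & \multicolumn{2}{c||}{This paper} & \\
Problem & Update & Kernel & Update & Kernel & Section\\
\hline
\VC  & $O(k^2)$ & $O(k^2)$ & $O(k)$ & $O(k^2)$ & \ref{sec:VC}\\
\CVD & $O(k^8+k^2\log n)$ & $O(k^5)$ & $O(k)$ & $O(k^4)$ & \ref{sec:CVD}\\
\hline
\end{tabular}
\caption{Update times, and sizes (vertices plus edges) of the kernels solved by a query.}
\label{tab:complexity}
\end{table}

\subsubsection{Dynamic Graph for Vertex Cover}
Section~\ref{sec:VC} contains nothing new. It combines the folklore repair of a maximal
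matching (see~\cite[Section~7.2]{CS}) with Buss's kernel~\cite{BG}. We include it for
completeness, and because it is the pattern we follow for \CVD.

\subsubsection{Dynamic Graph for Cluster Vertex Deletion}
The proof in~\cite{IO} maintains a 3-approximate solution $X$. For each $x\in X$ it stores
the clusters adjacent to $x$, and the neighbors and non-neighbors of $x$ in each of them.
Moving one vertex may require a copy of a whole cluster, so these sets are held in
persistent search trees. After every update the algorithm builds a kernel, approximates
the optimum on it, and exchanges the old solution for the new one. The kernel is justified
by an analysis of four types of paths.

In Section~\ref{sec:CVD} we store a single set for each $x\in X$: the positions at which
adjacency to $x$ changes as one walks along a cluster. This simplifies each of the steps
above.
\begin{itemize}
\item Moving a vertex affects two positions, so nothing is copied and linked lists suffice.
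\item In constant time we can find an induced three-vertex path that meets $X$ only in $x$,
if there is one. Hence a maximal packing of such paths can be repaired just like a maximal
matching, and an update uses no kernel and no static algorithm.
\item Repeating the same test yields a kernel whose correctness proof has a single case.
\end{itemize}

Several ingredients are borrowed. From~\cite{IO} we take the plan of extracting a kernel
from a maintained approximate solution, and the step of moving both ends of an edge into
$X$ before changing it. The 3-approximation by a maximal packing is standard~\cite{HKMN}.
Enlarging a solution until each of its vertices is forced or dispensable is the
\emph{tidying} method of van Bevern, Moser and Niedermeier~\cite{BMN}; see also~\cite{JP}.
Describing a neighborhood by its changes along an order is run-length encoding, and related
ideas appear in range searching~\cite{Welzl} and modular decomposition~\cite{CHM}. Our
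contribution is the use of this encoding as a dynamic test, and the short proof that
results. No outside theorem is used in the proofs of Theorems~\ref{thm:VC}
and~\ref{thm:CVD}.

\section{Notations}\label{sec:notations}
The graph $G=(V,E)$ is simple and undirected, has a fixed set of $n$ vertices, and is
initially edgeless. Its \emph{size} is $|V|+|E|$. We write $N(v)$ for the set of neighbors
of $v$, $G[S]$ for the subgraph induced by $S$, and $G-S$ for $G[V\setminus S]$.

The parameter $k$ is the optimum value for the current graph. During an update it is the
larger of the values before and after, as in~\cite{IO}. In asymptotic bounds we read $k$
as $\max\{k,1\}$. Let $f(N,k)\geq N$ bound the running time of a chosen static algorithm
on graphs of size at most $N$ with optimum at most $k$. As in~\cite{IO}, we suppress
constant factors in the first argument of $f$.

We work on a word RAM. Each vertex owns at most two vertex sets, one of which is its
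neighborhood. A set is a doubly linked list, and a table indexed by pairs of vertices
points to the list entries. Thus insertion, deletion, membership and adjacency tests take
constant time, and a set can be scanned in constant time per element. The tables occupy
$O(n^2)$ words. No space bound is claimed in~\cite{IO}; nevertheless,
Section~\ref{sec:remarks} recovers their time bounds for \CVD in linear space.

\section{Dynamic Graph for Vertex Cover}\label{sec:VC}
\begin{theorem}\label{thm:VC}
A graph $G$ can be maintained under the following operations.
\begin{enumerate}
\item Report a minimum vertex cover of $G$.
\item Insert an edge.
\item Delete an edge.
\end{enumerate}
If $k$ is the vertex cover number, an update takes $O(k)$ time and a query takes
$O(f(k^2,k))$ time.
\end{theorem}

\begin{proof}
We maintain a maximal matching and its vertex set $X$, so $k\leq|X|\leq 2k$. An inserted
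edge joins the matching if neither end is in $X$. When a matching edge is deleted, its
ends leave $X$, and each in turn is matched to a neighbor outside $X$ if it has one. This
restores maximality. Each search reads at most $|X|+1$ neighbors.

For a query, let $F$ consist of the vertices of $X$ with more than $|X|$ neighbors. Every
minimum cover contains $F$. Let $H$ be the graph formed by the edges with no end in $F$.
Each of them has an end in $X\setminus F$, so $H$ has at most $|X|^2$ edges and is built
in $O(k^2)$ time. We report $F$ together with a minimum cover of $H$.
\end{proof}

\section{Dynamic Graph for Cluster Vertex Deletion}\label{sec:CVD}
\subsection{Problem Definition and Time Complexity}
In a \emph{cluster graph}, all connected components are cliques, and they are called
\emph{clusters}. By a $P_3$ we always mean an \emph{induced} path on three vertices. A
graph is a cluster graph exactly when it has no $P_3$. A set $S\subseteq V$ is a
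\emph{solution} if $G-S$ is a cluster graph, that is, if $S$ meets every $P_3$. In
particular, supersets of solutions are solutions. The minimum size of a solution is the
\emph{cvd number}.

\begin{theorem}\label{thm:CVD}
A graph $G$ can be maintained under the following operations.
\begin{enumerate}
\item Report a minimum solution of \CVD for $G$.
\item Insert an edge.
\item Delete an edge.
\end{enumerate}
If $k$ is the cvd number, an update takes $O(k)$ time. A query takes $O(k^4)$ time plus
one run of any static algorithm on a graph of size $O(k^4)$ and cvd number at most $k$.
\end{theorem}

The query time is therefore $O(f(k^4,k))$. Both bounds are within those
of~\cite[Theorem~2]{IO}, which are $O(k^8+k^2\log n)$ and $O(f(k^5,k))$.

\subsection{Data Structure}
At every moment we hold a solution $X$, initially empty. Each cluster of $G-X$ is a doubly
linked list in an arbitrary order, and each of its vertices points to the header record of
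that list. The first vertex of a list is its \emph{head}. For $v\notin X$, let $p(v)$ be
the predecessor of $v$ in its list. If $v$ is a head, then $p(v)$ is a dummy vertex that
has no neighbors. For each $x\in X$ we store the set of \emph{breakpoints}
\[
B(x)=\{v\in V\setminus X \mid x \text{ is adjacent to exactly one of } v \text{ and } p(v)\}.
\]

For example, let the lists be $(1,2,3,4)$ and $(5,6)$. If $x$ is adjacent only to $2$ and
$3$, then $B(x)=\{2,4\}$. If $x$ is adjacent to all six vertices, then $B(x)=\{1,5\}$. If
$x$ is adjacent only to $5$ and $6$, then $B(x)=\{5\}$.

Between operations, $X$ is also the vertex set of a stored family $\cP$ of vertex-disjoint
$P_3$'s, and each vertex of $X$ points to its path. Since every solution meets every path
of $\cP$, we then have $k\leq|X|\leq 3k$.

\subsection{Algorithm}
A \emph{witness} for $x\in X$ is a pair $\{a,b\}\subseteq V\setminus X$ such that
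$\{x,a,b\}$ induces a $P_3$. We call $x$ \emph{redundant} if it has no witness, or
equivalently, if $X\setminus\{x\}$ is a solution. Updates and queries use the three
subroutines given by the next two lemmas.

\begin{lemma}\label{lem:test}
There is a constant-time procedure $\Test(x)$ that, for $x\in X$, returns a witness or
reports that $x$ is redundant. In the latter case $C_x:=N(x)\setminus X$ is empty or is a
cluster, and the procedure returns its list.
\end{lemma}
\begin{proof}
Read two elements of $B(x)$, or all of them if there are fewer. If one of them, $v$, is
not a head, then $v$ and $p(v)$ are adjacent and exactly one is adjacent to $x$, so they
form a witness. If we read two heads, they are neighbors of $x$ in different clusters, so
they form a witness.

Otherwise $B(x)$ is empty or consists of one head. Then adjacency to $x$ is constant along
every list, and the heads adjacent to $x$ are exactly the elements of $B(x)$. Hence $C_x$
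is empty or is the cluster of that head, and $x$ is redundant.
\end{proof}

\begin{lemma}\label{lem:move}
The following can be done in $O(|X|+1)$ time, keeping the lists and breakpoints correct:
$\Add(u)$, which puts a vertex $u\notin X$ into $X$, and $\Rem(u)$, which takes a
redundant vertex $u$ out of $X$.
\end{lemma}
\begin{proof}
For $\Add(u)$, unlink $u$ from its list. The neighbors of $u$ outside $X$ are the
remaining vertices of this list, so we set $B(u)$ to contain just its head, or nothing if
the list is now empty. For $\Rem(u)$, append $u$ to the list $C_u$, creating a list if
$C_u$ is empty, and erase the at most one element of $B(u)$.

In both cases, $p$ is unchanged except at $u$ and at its former successor, if any. For
each $x\in X\setminus\{u\}$, we recompute whether these at most two vertices belong to
$B(x)$, which takes constant time.
\end{proof}

\subsubsection{Update}
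Algorithm~\ref{alg:update} gives up the paths through the ends of the modified edge, and
then treats the uncovered vertices of $X$ greedily.

\begin{algorithm}[htb]
\caption{insert or delete the edge $\{u,v\}$}\label{alg:update}
\begin{algorithmic}[1]
\State call $\Add$ on each of $u,v$ that is not in $X$
\State insert or delete the edge \label{l:edge}
\State $Z:=\{u,v\}\cup{}$(the vertices of the paths of $\cP$ that contain $u$ or $v$)
\State delete these paths from $\cP$
\ForAll{$x\in Z$}
  \If{$\Test(x)$ returns a witness $\{a,b\}$}
    \State $\Add(a)$, $\Add(b)$, and put the path on $\{x,a,b\}$ into $\cP$
  \Else
    \State $\Rem(x)$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:update}
Algorithm~\ref{alg:update} restores the data structure in $O(k)$ time.
\end{lemma}
\begin{proof}
At line~\ref{l:edge} both ends of the edge are in $X$, so $G-X$ and all breakpoints are
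unaffected. The paths that stay in $\cP$ avoid $u$ and $v$, so they remain induced. Before
and after each iteration, $X$ is the disjoint union of the paths in $\cP$ and the
unprocessed vertices of $Z$, because witnesses are taken from outside $X$. Thus at the end
$X$ is the vertex set of $\cP$. Since $|Z|\leq 6$ and $|\cP|\leq k$, we make $O(1)$
subroutine calls, each with $|X|=O(k)$.
\end{proof}

\subsubsection{Query}
Algorithm~\ref{alg:query} temporarily enlarges $X$ by witnesses. It then sets aside the
vertices that are still not redundant, and truncates the clusters adjacent to the others.

\begin{algorithm}[htb]
\caption{compute a minimum solution}\label{alg:query}
\begin{algorithmic}[1]
\State $X_0:=X$ and $s:=|X_0|$
\ForAll{$x\in X_0$}
  \For{$i=1,\ldots,s+1$}
    \If{$\Test(x)$ returns a witness $\{a,b\}$} $\Add(a)$, $\Add(b)$
    \EndIf
  \EndFor
\EndFor
\State $R:=\{x\in X\mid x\text{ is redundant}\}$ and $F:=X\setminus R$ \label{l:F}
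\ForAll{$x\in R$}
  \State $W_x:=\{x\}\cup{}$(the first $\min\{s+1,|C_x|\}$ vertices of the list $C_x$)
\EndFor
\State build $G[W]$, where $W:=\bigcup_{x\in R}W_x$
\State call $\Rem$ on each vertex of $X\setminus X_0$ \label{l:undo}
\State \Return $F\cup Y$, where $Y$ is a minimum solution of $G[W]$ \label{l:static}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:query} returns a minimum solution and leaves the data structure valid.
The graph $G[W]$ has size $O(k^4)$ and cvd number $k-|F|$, and all steps before
line~\ref{l:static} take $O(k^4)$ time.
\end{lemma}

We first establish one property of $F$ and one of $W$. In these two lemmas, $X$ and the
clusters are those at line~\ref{l:F}.

\begin{lemma}\label{lem:forced}
Every solution of size at most $s$ contains $F$.
\end{lemma}
\begin{proof}
Let $x\in F$. Then $X\setminus\{x\}$ is not a solution, and neither is any subset of it.
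Hence $x\in X_0$, and $x$ was not redundant at any earlier point of the query. So all
$s+1$ tests of $x$ returned witnesses. These are pairwise disjoint, as each entered $X$
before the next was found. A solution that avoids $x$ must meet all of them.
\end{proof}

\begin{lemma}\label{lem:lift}
If $Y$ is a solution of $G[W]$ with $|Y|\leq s$, then $F\cup Y$ is a solution of $G$.
\end{lemma}
\begin{proof}
Suppose that some $P_3$ avoids $F\cup Y$. It meets the solution $X$, and does so only in
$R$. Vertices of $R$ have no witnesses, so the path has two vertices $x,y\in R\subseteq W$.
Its third vertex $v$ is not in $W$, because $G[W]-Y$ has no $P_3$. In particular
$v\notin X$.

The path is connected, so we may assume that $v$ is adjacent to $x$. Then
$v\in C_x\setminus W_x$. Hence $W_x$ contains $s+1$ vertices of $C_x$, and one of them,
$v'$, is not in $Y$. By Lemma~\ref{lem:test}, each of $x$ and $y$ is adjacent to all or
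none of the cluster $C_x$. Therefore $\{x,y,v'\}$ induces a $P_3$ in $G[W]-Y$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Let $S$ be a minimum solution of $G$, so $|S|=k\leq s$. By Lemma~\ref{lem:forced},
$F\subseteq S$. The set $S\cap W$ is a solution of $G[W]$ and is disjoint from $F$, so
$|Y|\leq k-|F|$. By Lemma~\ref{lem:lift}, $F\cup Y$ is a solution of $G$. It is therefore
minimum, and $|Y|=k-|F|$.

Throughout line~\ref{l:undo}, $X$ contains the solution $X_0$, so each removed vertex is
redundant. Afterwards $X=X_0$ is again the vertex set of $\cP$.

Since $s\leq 3k$, we always have $|X|\leq s+2s(s+1)=O(k^2)$. There are $O(k^2)$ subroutine
calls, and they take $O(k^4)$ time in total. If $W$ meets a cluster $C$, it does so in
exactly the first $\min\{s+1,|C|\}$ vertices. Hence every edge of $G[W]$ lies inside $R$
or inside a single $W_x$. As $|R|=O(k^2)$ and $|W_x|\leq s+2$, this leaves $O(k^4)$ pairs
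to inspect, which bounds both the size of $G[W]$ and the time to build it. (We mark a
cluster when its inner edges are listed, so that no edge is listed twice.)
\end{proof}

Lemmas~\ref{lem:update} and~\ref{lem:query} together prove Theorem~\ref{thm:CVD}.

\subsection{Space and Static Kernelization}\label{sec:remarks}
We close with two remarks that are not needed for the proof above.

First, the quadratic tables can be avoided. Each neighbor of $x$ accounts for at most two
breakpoints, so $|B(x)|\leq 2|N(x)|$, and all stored sets have total size $O(n+|E|)$.
Andersson and Thorup~\cite{AT} give a deterministic linear-space dictionary that supports
insertion, deletion and search among $N$ one-word keys in $O(\sqrt{\log N/\log\log N})$
worst-case time. Use it in place of the tables. After each update, run
Algorithm~\ref{alg:query} without its last line, and store $F$ and $G[W]$. A query then
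only runs the static algorithm, and an update takes
$O(k^4\sqrt{\log n})=O(k^8+\log n)$ time. Thus the bounds of~\cite[Theorem~2]{IO} hold for
a data structure of linear size.

Second, we recover the quasilinear-time kernelization that Iwata and Oka derive from their
theorem. Given a graph of cvd number $k$, number its vertices and insert its edges in
order of their larger ends. Every intermediate graph has cvd number at most $k+1$, since
deleting the current larger end leaves an induced subgraph of the input together with
isolated vertices. With balanced search trees in place of the tables, we obtain $F$ and a
kernel $G[W]$ of size $O(k^4)$ in $O(n+(k|E|+k^4)\log n)$ time.

\end{document}
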